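\documentclass{amsart}

\usepackage[hidelinks]{hyperref}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cH}{\mathscr H}
\newcommand{\cL}{\mathscr L}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bM}{\mathbf M}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\md}{\operatorname{md}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\defl}{\mathrel{\mathop:}=}
\newcommand{\curr}[1]{[\![{#1}]\!]}

\title[A short proof of Lipschitz-volume rigidity]{A short proof of Lipschitz-volume rigidity among integral currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

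\begin{document}

\begin{abstract}
We give a short proof of Z\"ust's rigidity theorem for volume preserving $1$-Lipschitz maps from an integral current onto a Lipschitz manifold. The area formula provides a measurable inverse, and one integration by parts gives the sharp bound on its weak derivative.
\end{abstract}

\maketitle

\section{Introduction}

Does a $1$-Lipschitz surjection that loses no volume have to preserve distances? In general it does not, as one sees by wrapping an interval around a circle of the same length. It does if domain and target are closed, connected Riemannian manifolds of the same dimension, see \cite[Lemma~9.1]{BI}. Z\"ust extended this to domains that are integral currents in the sense of \cite{AK}. The purpose of this note is to give a simpler proof of his result \cite[Theorem~1.2]{Z}.

\begin{thm}[Z\"ust]
\label{thm:rigidity}
Let $(M,d)$ be an oriented compact Lipschitz manifold of dimension $m \geq 1$, whose boundary $\partial M$ may be empty. Assume that
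\begin{enumerate}[\quad(1)]
	\item $M \setminus \partial M$ is an essential length space with completion $M$,
	\item $M$ is infinitesimally Euclidean.
\end{enumerate}
Let $X$ be a complete metric space, and let a current $T \in \bI_m(X)$, a Finsler volume $\mu$ and a $1$-Lipschitz map $f : \spt(T) \to M$ satisfy
\begin{enumerate}[\quad(a)]
	\item $f_\# T = \curr M$,
	\item $f(\spt(\partial T)) \subset \partial M$,
	\item $\mu$ is Euclidean rigid,
	\item $\bM^\mu(T) \leq \Vol(M)$.
\end{enumerate}
Then $f$ maps $\spt(T)$ isometrically onto $M$, and $T = (f^{-1})_\#\curr M$.
\end{thm}

Here $\Vol(M) = \cH^m(M)$, and the other terms are recalled in Section~\ref{sec:prelim}. Convex targets in $\R^m$ were treated earlier by Basso, Creutz and Soultanis \cite{BCS} and by Del Nin and Perales \cite{DNP}, who slice $T$ into $1$-currents and decompose these into curves. Applications of Theorem~\ref{thm:rigidity} to metric manifolds can be found in \cite{BMW} and \cite{M}.

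The only earlier proof in this generality that we know of is the one in \cite{Z}. Most of its work goes into showing that $f$ is a locally bi-Lipschitz homeomorphism over the interior of $M$. This uses zero-dimensional slices, the maximal function estimate for BV functions, and an openness argument based on further slicing and the constancy theorem. A comparison of lengths of curves then improves the bi-Lipschitz constant to $1$. The recent rigidity theorem for rectifiable spaces of Li, Pasqualetto and Qian \cite[Theorem~1.1]{LPQ} does not remove this work, because it assumes that $f$ is open and locally bi-Lipschitz.

Our proof omits this stage and needs none of its tools. The aim is instead to write every bounded $1$-Lipschitz function $h$ on $\spt(T)$ as $h = u \circ f$ with a $1$-Lipschitz function $u$ on $M$. For truncated distance functions $h$ this says that $f$ decreases no distance. The area formula produces a measurable $u$ (Lemma~\ref{lem:area}). An integration by parts on $T$ computes its weak derivative, which has norm at most $1$ (Proposition~\ref{prop:derivative}). In an essential length space such a function has a $1$-Lipschitz representative (Lemma~\ref{lem:lipschitz}).

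The individual ideas have precedents. The use of the area formula follows \cite{DNP} and \cite{Z}. The product rule for currents is applied in \cite[Section~7]{AK} and \cite[Proposition~3.1]{Z} to estimate the variation of functions like $u$. The simplification comes from keeping it as an identity, so that no constant is lost. Inverse maps are differentiated in a similar way in nonlinear elasticity, see \cite{GMS} and \cite{HM}. Deducing volume rigidity from a Sobolev-to-Lipschitz property of the target is an idea of Creutz and Soultanis \cite[Proposition~1.8]{CS}, and a variant with real-valued functions is used in \cite{LPQ}.

\section{Preliminaries}
\label{sec:prelim}

Besides the results of \cite{AK} and \cite{K} stated below, we use only textbook facts about Lipschitz functions on $\R^m$, for which we refer to \cite{EG}. Null sets are taken with respect to $\cL^m$ in $\R^m$ and with respect to $\cH^m$ in $M$.

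\subsection{Metric currents}

An $m$-current $T$ acts on tuples $(a,b) = (a,b_1,\dots,b_m)$ of real functions, where $a$ is bounded and Borel and the $b_j$ are Lipschitz. Push-forwards are given by $f_\#T(a,b) = T(a \circ f, b \circ f)$. By \cite[Theorem~3.5]{AK}, $T(a,b)$ is alternating in the $b_j$, it vanishes if some $b_j$ is constant on $\{a \neq 0\}$, and the product rule
\begin{equation}
\label{eq:product}
T(h,\eta,b_2,\dots,b_m) + T(\eta,h,b_2,\dots,b_m) = \partial T(h\eta,b_2,\dots,b_m)
\end{equation}
holds for bounded Lipschitz functions $h$ and $\eta$. If $T \in \bI_m(X)$ and $\eta$ vanishes on $\spt(\partial T)$, then the right-hand side is zero.

By \cite[Lemma~4.1 and Theorem~4.5]{AK}, every $T \in \bI_m(X)$ is a sum $\sum_i \varphi_{i\#}\curr{\theta_i}$ that converges absolutely in mass. Here the $\varphi_i : K_i \to \spt(T)$ are bi-Lipschitz embeddings of compact sets $K_i \subset \R^m$ with disjoint images, and the $\theta_i : K_i \to \Z$ are integrable Borel functions. After exhausting almost all of $\{\theta_i \neq 0\}$ by disjoint compact sets, we may assume that $\theta_i$ has no zeros. To save an index, we translate the $K_i$ so that their mutual distances are at least $1$ and combine the data into maps $\varphi$ and $\theta$ on $K \defl \bigcup_i K_i$. Then $|\theta| \geq 1$ and
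\begin{equation}
\label{eq:T}
T(a,b) = \int_K \theta \, (a \circ \varphi) \det D(b \circ \varphi) \, d\cL^m \ .
\end{equation}
Results about Lipschitz maps are applied on $K$ by applying them on each $K_i$.

By a \textbf{chart} of $M$ we mean a positively oriented bi-Lipschitz map $\psi : \Omega \to U$ onto an open set $U \subset M$, where $\Omega \subset \R^m$ is an open ball or its intersection with a closed half-space. Charts cover $M$. The interior $\Omega^\circ$ of $\Omega$ is convex, and $\psi(\Omega^\circ)$ is disjoint from $\partial M$. The current $\curr M$ satisfies
\begin{equation}
\label{eq:M}
\curr M(a,b) = \int_\Omega (a \circ \psi) \det D(b \circ \psi) \, d\cL^m
\end{equation}
whenever $a$ or one of the $b_j$ vanishes outside $U$. For each chart we fix a Lipschitz extension $\kappa : M \to \R^m$ of $\psi^{-1}$.

\subsection{Finsler volumes and mass}

A \textbf{Finsler volume} $\mu$ is a choice of Haar measure on each $m$-dimensional normed space such that $1$-Lipschitz linear maps do not increase measure and Euclidean spaces carry their usual volume. For a norm $s$ on $\R^m$, let $\bJ^\mu(s)$ be the measure of $[0,1]^m$ in $(\R^m,s)$. For a degenerate seminorm put $\bJ^\mu(s) \defl 0$. Then $s \leq s'$ implies $\bJ^\mu(s) \leq \bJ^\mu(s')$. The Hausdorff measure $\cH^m$ is a Finsler volume, and we write $\bJ$ for its Jacobian.

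\begin{defi}
A Finsler volume $\mu$ is \textbf{Euclidean rigid} if a Euclidean norm $e$ and a norm $s \geq e$ on $\R^m$ can satisfy $\bJ^\mu(s) \leq \bJ^\mu(e)$ only when $s = e$.
\end{defi}

In \cite{Z} this is required for the standard norm $e$. The two conditions are equivalent because linear isometries preserve $\mu$.

Let $F : E \to Y$ be a Lipschitz map from a Borel set $E \subset \R^m$ into a metric space. We need three results of Kirchheim \cite[Theorem~2, Lemma~4, Theorem~7]{K}, which apply after extending $F$ to a Lipschitz map $\R^m \to \ell_\infty(Y)$.
\begin{itemize}
	\item For almost every $z \in E$ there is a seminorm $\md F_z$ on $\R^m$ with
	\[
	d(F(z'),F(z)) = \md F_z(z'-z) + o(|z'-z|) \quad \text{as } z' \to z \text{ in } E \ .
	\]
	\item Up to a null set, the set where $\md F$ is a norm is a countable union of compact sets on which $F$ is bi-Lipschitz.
	\item For every Borel set $A \subset E$ we have the area formula
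	\begin{equation}
	\label{eq:area}
	\int_A \bJ(\md F) \, d\cL^m = \int_Y \#\bigl(A \cap F^{-1}(y)\bigr) \, d\cH^m(y) \ .
	\end{equation}
\end{itemize}
The expansion in the first item determines $\md F_z$ at density points of $E$. It shows that, almost everywhere, $\md F$ is a norm if $F$ is bi-Lipschitz, and $\md(g \circ F) \leq \md F$ if $g$ is $1$-Lipschitz.

The \textbf{Finsler mass} of the current in \eqref{eq:T} is
\[
\bM^\mu(T) \defl \int_K |\theta| \, \bJ^\mu(\md \varphi) \, d\cL^m \ .
\]
The manifold $M$ is \textbf{infinitesimally Euclidean} if $\md F$ is almost everywhere a Euclidean norm for each bi-Lipschitz embedding $F$ of a compact subset of $\R^m$ into $M$. In this case the second item shows that for every Lipschitz map $F : E \to M$, the seminorm $\md F$ is almost everywhere degenerate or Euclidean. In particular,
\begin{equation}
\label{eq:jacobians}
\bJ^\mu(\md F) = \bJ(\md F) \quad \text{almost everywhere.}
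\end{equation}

\subsection{Essential length spaces}

\begin{defi}
A subset $Y \subset M$ is an \textbf{essential length space} if for every null set $N$ and all $y,y' \in Y$, the distance $d(y,y')$ is the infimum of the lengths $L(\gamma)$ of Lipschitz curves $\gamma : [0,1] \to Y$ from $y$ to $y'$ with $\cL^1(\gamma^{-1}(N)) = 0$.
\end{defi}

Assumption (1) enters only through the following Sobolev-to-Lipschitz property. Statements of this kind are well known, compare \cite{DCP} and \cite{CS}.

\begin{lem}
\label{lem:lipschitz}
Let $M$ satisfy (1) and let $u : M \to \R$ be a bounded Borel function. Assume that for every chart $\psi : \Omega \to U$ the function $v \defl u \circ \psi$ has a weak derivative on $\Omega^\circ$ with
\begin{equation}
\label{eq:bound}
|Dv_p(w)| \leq \md \psi_p(w) \quad \text{for almost all } p \text{ and all } w \in \R^m \ .
\end{equation}
Then $u$ agrees almost everywhere with a $1$-Lipschitz function on $M$.
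\end{lem}

\begin{proof}
Since $Dv$ is bounded and $\Omega^\circ$ is convex, $v$ has a Lipschitz representative on $\Omega$, whose classical derivative is $Dv$ almost everywhere. By continuity the representatives from different charts match on overlaps. So we may assume that $u$ is locally Lipschitz on $M$. For almost every $p$, \eqref{eq:bound} gives
\[
|v(q) - v(p)| \leq \md\psi_p(q-p) + o(|q-p|) = d(\psi(q),\psi(p)) + o(|q-p|) \ .
\]
Charts are bi-Lipschitz and countably many of them cover $M$. Hence there is a null set $N \subset M$ such that
\[
\limsup_{y' \to y} \frac{|u(y') - u(y)|}{d(y',y)} \leq 1 \quad \text{for all } y \in M \setminus N \ .
\]
Let $\gamma : [0,1] \to M$ be a Lipschitz curve with $\cL^1(\gamma^{-1}(N)) = 0$ and let $\ell(t)$ be the length of $\gamma|_{[0,t]}$. Then $u \circ \gamma$ and $\ell$ are Lipschitz and $|(u \circ \gamma)'| \leq \ell'$ almost everywhere. Thus $|u(\gamma(1)) - u(\gamma(0))| \leq L(\gamma)$. By (1), $u$ is $1$-Lipschitz on $M \setminus \partial M$, and by continuity on $M$.
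\end{proof}

\section{Proof of the main theorem}

We work under the assumptions of Theorem~\ref{thm:rigidity} and replace $X$ by $\spt(T)$. Fix $K$, $\varphi$ and $\theta$ as in \eqref{eq:T} and put $F \defl f \circ \varphi : K \to M$.

\begin{lem}
\label{lem:area}
Almost every point of $M$ has exactly one preimage under $F$. Almost everywhere on $K$ we have $|\theta| = 1$ and $\md F = \md \varphi$. Images and preimages of null sets under $F$ are null sets.
\end{lem}

\begin{proof}
The set $F(K)$ is $\sigma$-compact. Given a chart $\psi : \Omega \to U$, let $a$ be the characteristic function of $U \setminus F(K)$. By \eqref{eq:M}, (a) and \eqref{eq:T},
\[
\cL^m\bigl(\psi^{-1}(U \setminus F(K))\bigr) = \curr M(a,\kappa) = T(a \circ f, \kappa \circ f) = 0 \ .
\]
So $\#F^{-1}(y) \geq 1$ for almost every $y \in M$. From \eqref{eq:area}, \eqref{eq:jacobians}, the inequalities $\md F \leq \md \varphi$ and $|\theta| \geq 1$, and (d) we obtain
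\begin{align*}
\Vol(M) & \leq \int_M \#F^{-1}(y) \, d\cH^m(y) = \int_K \bJ^\mu(\md F) \, d\cL^m \\
& \leq \int_K \bJ^\mu(\md \varphi) \, d\cL^m \leq \bM^\mu(T) \leq \Vol(M) < \infty \ .
\end{align*}
Equality holds throughout, and $\md\varphi$ is almost everywhere a norm. Hence, almost everywhere, $\#F^{-1}(y) = 1$, $|\theta| = 1$ and $\bJ^\mu(\md F) = \bJ^\mu(\md \varphi) > 0$. In particular $\md F$ is almost everywhere nondegenerate and thus Euclidean, so (c) gives $\md F = \md \varphi$.

Images of null sets are null because $F$ is Lipschitz on each $K_i$. If $N \subset M$ is a Borel null set, then \eqref{eq:area} with $A = F^{-1}(N)$ shows that $A$ is null, because $\bJ(\md F) > 0$ almost everywhere.
\end{proof}

Choose a Borel set $G \subset M$ of full measure whose points have exactly one preimage. The inverse $F^{-1} : G \to K$ is Borel, since $F$ maps closed subsets of $K$ to $\sigma$-compact sets. Given a bounded $1$-Lipschitz function $h : X \to \R$, define $u \defl h \circ \varphi \circ F^{-1}$ on $G$ and $u \defl 0$ on $M \setminus G$. By Lemma~\ref{lem:area},
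\begin{equation}
\label{eq:factor}
u \circ f \circ \varphi = h \circ \varphi \quad \text{almost everywhere on } K \ ,
\end{equation}
and this remains true if $u$ is changed on a null set.

\begin{prop}
\label{prop:derivative}
For every chart $\psi : \Omega \to U$, the function $v \defl u \circ \psi$ has a weak derivative on $\Omega^\circ$ that satisfies \eqref{eq:bound}.
\end{prop}

\begin{proof}
Put
\[
\pi \defl \kappa \circ f \ , \quad P \defl \pi \circ \varphi \ , \quad H \defl h \circ \varphi \ , \quad A \defl F^{-1}(\psi(\Omega^\circ)) \ .
\]
On $A$ we have $F = \psi \circ P$. By Lemma~\ref{lem:area}, $P : A \to \Omega^\circ$ is a bijection up to null sets and preserves null sets in both directions. So for almost every $z \in A$ the chain rule applies and gives
\[
\md\psi_{P(z)} \circ DP_z = \md F_z = \md \varphi_z \ .
\]
In particular $DP_z$ is invertible. For almost every $p = P(z) \in \Omega^\circ$ we can therefore define a linear form on $\R^m$, depending measurably on $p$, by
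\[
\xi_p \defl \theta(z) \sign(\det DP_z) \, DH_z \circ (DP_z)^{-1} \ .
\]
Because $|\theta(z)| = 1$ and $h$ is $1$-Lipschitz,
\[
|\xi_p(w)| \leq \md\varphi_z\bigl((DP_z)^{-1}w\bigr) = \md\psi_p(w) \quad \text{for all } w \in \R^m \ .
\]

It remains to show that $\xi$ is the weak derivative of $v$. The definition of $\xi$ says that $\theta \, DH = \sign(\det DP) \sum_j \xi_P(e_j) \, DP_j$. Hence, almost everywhere on $A$,
\begin{equation}
\label{eq:cramer}
\theta \det D(H,P_2,\dots,P_m) = \xi_P(e_1) \, |\det DP| \ .
\end{equation}
Let $\zeta \in C_c^\infty(\Omega^\circ)$ and extend $\zeta \circ \psi^{-1}$ by zero to a Lipschitz function $\bar\zeta$ on $M$. It vanishes on $\partial M$, so $\eta \defl \bar\zeta \circ f$ vanishes on $\spt(\partial T)$ by (b). Consequently
\begin{align*}
\int_{\Omega^\circ} v \, \partial_1 \zeta \, d\cL^m
& = \curr M(u,\bar\zeta,\kappa_2,\dots,\kappa_m) && \text{by \eqref{eq:M}} \\
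& = T(u \circ f,\eta,\pi_2,\dots,\pi_m) && \text{by (a)} \\
& = T(h,\eta,\pi_2,\dots,\pi_m) && \text{by \eqref{eq:T} and \eqref{eq:factor}} \\
& = -T(\eta,h,\pi_2,\dots,\pi_m) && \text{by \eqref{eq:product}} \\
& = -\int_A (\zeta \circ P) \, \xi_P(e_1) \, |\det DP| \, d\cL^m && \text{by \eqref{eq:T} and \eqref{eq:cramer}} \\
& = -\int_{\Omega^\circ} \zeta(p) \, \xi_p(e_1) \, d\cL^m(p) \ .
\end{align*}
The last step is the change of variables $p = P(z)$. Placing $\bar\zeta$ in the position of $\kappa_j$ instead of $\kappa_1$ gives the same identity with $\partial_j$ and $e_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Fix $x,x' \in X$ and let $h \defl \min\{d(x,\cdot), d(x,x')\}$. By Proposition~\ref{prop:derivative} and Lemma~\ref{lem:lipschitz}, \eqref{eq:factor} holds with a $1$-Lipschitz function $u : M \to \R$. The set $W \defl \{u \circ f \neq h\}$ is open and $\varphi^{-1}(W)$ is null, so $\|T\|(W) = 0$ by \eqref{eq:T}. As $X = \spt(T)$, the set $W$ is empty. Therefore
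\[
d(x,x') = h(x') - h(x) = u(f(x')) - u(f(x)) \leq d(f(x),f(x')) \leq d(x,x') \ ,
\]
and $f$ is an isometric embedding. Its image is complete, hence closed, and has full measure by Lemma~\ref{lem:area}. So $f(X) = M$. Finally, $T = (f^{-1})_\# f_\# T = (f^{-1})_\#\curr M$.
\end{proof}

\section{Counterexamples and comments}

Each of the three steps depends on a hypothesis that cannot be omitted. Lemma~\ref{lem:area} needs integer multiplicities: two disjoint copies of $M$ with weight $\frac12$ each, projected to $M$, satisfy (a), (b) and (d). Proposition~\ref{prop:derivative} needs (b): for the quotient map $[0,1] \to \R/\Z$ and $h(x) = x$, the function $u$ has a jump. Lemma~\ref{lem:lipschitz} fails for general length spaces: if distances along the equator of a round sphere are halved as in \cite[Example~4.1]{Z}, then the round distance from a point of the equator satisfies \eqref{eq:bound} but is not $1$-Lipschitz.

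The proof also gives three variants of Theorem~\ref{thm:rigidity}. First, (1) may be replaced by the assumption that $M$ itself is an essential length space, a possibility left open in \cite[Section~4]{Z}. Indeed, in the proof of Lemma~\ref{lem:lipschitz} the function $u$ is locally Lipschitz up to the boundary, and $\gamma$ is allowed to meet $\partial M$.

Second, if $\mu$ is the Hausdorff measure, then (2) can be dropped. Assumptions (2) and (c) were used only for \eqref{eq:jacobians}, which is now trivial, and to deduce $\md F = \md\varphi$ from the equality of Jacobians. But two norms $s \leq s'$ with $\bJ(s) = \bJ(s')$ have nested unit balls of equal Lebesgue measure, so they coincide.

Third, compactness of $M$ served only to ensure that $M$ is separable, that $\Vol(M)$ is finite and that $\curr M$ is defined. The argument thus covers the extension, noted in \cite{Z}, to complete manifolds of finite volume and finite boundary volume.

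\end{document}
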